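\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pD}{\partial D}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mi}{\mu_\infty}

\title[A time-doubling approach for a collisionless gas]{A time-doubling approach for the convergence to equilibrium for a collisionless gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernou and Fournier on the rate of relaxation, in total variation, of a collisionless gas in a bounded $C^2$ domain of dimension $n\ge2$ with partly diffuse reflection. We first prove convergence with no rate. An inequality between the distances to equilibrium at times $t$ and $2t$ then provides the rate. No coupling, Lyapunov function or interpolation is needed, and convexity plays no role. For bounded data, the argument gives the rate $t^{-n}$ without logarithmic loss.
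\end{abstract}

\maketitle

\section{Introduction}

In a Knudsen gas, the particles interact only with the wall of the vessel $D\subset\RR^n$. Write $n_x$ for the inward unit normal at $x\in\pD$ and $\eta_x(v)=v-2(v\cdot n_x)n_x$. The distribution $f(t,x,v)$ of the gas starts from some $f_0$ and solves
\begin{equation}\label{Problem}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf=0, && x\in D,\ v\in\RR^n,\\
&f(t,x,v)=\alpha(x)c_0M(v)\int_{\{v'\cdot n_x<0\}}f(t,x,v')|v'\cdot n_x|dv'\\
&\hspace{2cm}+(1-\alpha(x))f(t,x,\eta_x(v)), && x\in\pD,\ v\cdot n_x>0,
\end{aligned}
\right.
\end{equation}
where $c_0^{-1}=\int_{\{v\cdot n_x>0\}}M(v)(v\cdot n_x)dv$. Thus a reflection at $x$ is diffuse with probability $\alpha(x)$, and specular otherwise. The following assumptions, those of \cite{BF}, are in force throughout.

\begin{hypo}\label{Hypo}\
\begin{itemize}
\item The set $D\subset\RR^n$, $n\ge2$, is open, bounded, connected and of class $C^2$.
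\item The function $\alpha:\pD\to[\alpha_0,1]$ is measurable, and $\alpha_0>0$.
\item The function $M$ is a radial probability density on $\RR^n$ with $\int\|v\|M(v)dv<\infty$. For some $\delta_1>0$ and some continuous $\bar M$, we have $0<\bar M(v)\le M(v)$ whenever $0<\|v\|\le\delta_1$.
\end{itemize}
\end{hypo}

\subsection{Main result}

The equilibrium is $\mi(dx,dv)=|D|^{-1}M(v)dxdv$. For a signed measure $m$, the norm $\|m\|_{TV}$ is half the total mass of $|m|$. Weak and regular solutions are introduced in Definition \ref{DefWeak}.

\begin{thm}\label{Main}
Let $f_0$ be a probability measure on $D\times\RR^n$. Let $r:\RR_+\to\RR_+$ be non-decreasing and satisfy $r(s+t)\le C(r(s)+r(t))$ for some $C$ and all $s,t\ge0$. Assume that
\begin{equation}\label{Moment}
\int r\Big(\frac1{\|v\|}\Big)(f_0+\mi)(dx,dv)<\infty,
\end{equation}
or only that
\begin{equation}\label{Tail}
\sup_{s>0}\ r(s)\,(f_0+\mi)\big(\{\|v\|<1/s\}\big)<\infty.
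\end{equation}
Then \eqref{Problem} has a weak solution $dt\,f_t(dx,dv)$ such that, for some $\kappa>0$ and all $t\ge0$,
\[
\|f_t-\mi\|_{TV}\le\frac{\kappa}{r(t)}.
\]
If $f_0$ has a density, this solution is regular, and it is the only regular one.
\end{thm}

Under \eqref{Moment}, this is \cite[Theorem 2]{BF}. Markov's inequality shows that \eqref{Moment} implies \eqref{Tail}. The weaker condition allows the choice $r(t)=(1+t)^n$ for bounded data, which removes the factor $\log^2t$ from \cite[Corollary 3]{BF}.

\begin{coroll}\label{Cor}
If $M$ is bounded and $f_0$ has a bounded density, then $\|f_t-\mi\|_{TV}\le\kappa(1+t)^{-n}$.
\end{coroll}

\subsection{Bibliography and discussion}

The rate $t^{-n}$ was observed numerically by Tsuji, Aoki and Golse \cite{TAG}. Under spherical symmetry, Aoki and Golse \cite{AG} obtained the bound $t^{-1}$, and Kuo, Liu and Tsai \cite{KLT} reached $t^{-n}$. Bernou and Fournier \cite{BF} removed the symmetry. They couple two particles, with an extra variable that stores randomness between their collisions, and they estimate a moment of the coupling time, first in uniformly convex domains and then in general ones.

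A second route is the subgeometric Harris theorem, in the form due to Ca\~nizo and Mischler \cite{CM}. Bernou \cite{B1} followed it for Maxwellian walls in dimensions $2$ and $3$, and later for other models \cite{B2,B3}. Jin and Kim \cite{JK} gave a version for strictly convex domains and purely diffuse reflection. These proofs combine a minorization with Lyapunov inequalities for several weights, and conclude by interpolation. Lods and Mokhtar-Kharroubi \cite{LM} treat general diffuse kernels by a tauberian analysis of the resolvent. To our knowledge, the rate of Corollary \ref{Cor} was known in non-symmetric domains only with a loss. On the other hand, unlike \cite{B1}, we use the explicit equilibrium and we do not track the constants.

Several of our ingredients are borrowed. The notion of solution, the process and formula \eqref{Flight} are as in \cite{BF}, and uniqueness is proved by the classical method of characteristics. Lemma \ref{Wait} adapts a standard bound of renewal theory \cite[Chapter XI]{Feller}. Lemma \ref{Chain} is due to Evans \cite{Evans} for $C^1$ domains; we include a short proof for $C^2$ ones. Minorizations like Proposition \ref{Minor} appear in \cite{B1,JK}, and we use ours through Doeblin's argument, as in \cite[Section 3]{CM}. The last step is akin to the proof that a semigroup whose norm tends to $0$ decays exponentially, and to an argument of Brandenburg \cite{Br} on weighted Banach algebras. The simplification comes from applying such a step to \eqref{Problem}.

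\subsection{Strategy for the proof and plan of the paper}

Let $\Delta(t)$ be the largest distance to equilibrium, at time $t$, of a particle emitted diffusely from the wall at time $0$. We will see that, for $t\ge2$,
\begin{equation}\label{Key}
\|f_{2t}-\mi\|_{TV}\le2\Delta(t/2)\,\|f_t-\mi\|_{TV}+p(t),
\end{equation}
where $p(t)$ accounts for the particles with no diffuse reflection between times $t$ and $3t/2$. A union bound gives $p(t)\le C/r(t/2)$. Since $r(2t)/r(t)$ is bounded, the theorem follows as soon as $\Delta(t)\to0$, \emph{however slowly}. This is why all the geometry can be left to compactness.

Sections \ref{SecWeak} and \ref{SecProba} deal with well-posedness. We show that $\Delta(t)\to0$ in Section \ref{SecUnif}, and we conclude in Section \ref{SecRate}. No result of the papers above is used. The letter $C$ denotes a constant that may change from line to line.

\section{Weak solutions}\label{SecWeak}

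Set $G=D\times\RR^n$ and split $\pD\times\RR^n$ into
\[
\partial_+G=\{v\cdot n_x<0\},\qquad\partial_-G=\{v\cdot n_x>0\},\qquad\partial_0G=\{v\cdot n_x=0\}.
\]
On $\pD$, the symbols $dx$ and $dy$ stand for the surface measure. We equip $\Gamma=(0,\infty)\times\pD\times\RR^n$ with the measure $\lambda=|v\cdot n_x|dtdxdv$. The law of a diffuse emission from $x\in\pD$ is the probability measure
\[
\nu_x=\delta_x\otimes c_0M(v)(v\cdot n_x)_+dv
\]
on $\partial_-G$. The reflection is described by the Markov kernel
\[
K((x,v),\cdot)=\alpha(x)\nu_x+(1-\alpha(x))\delta_{(x,\eta_x(v))}\quad\text{on }\partial_+G,\qquad K((x,v),\cdot)=\nu_x\quad\text{on }\partial_0G.
\]
It acts on measures in $(t,x,v)$ by leaving $t$ unchanged.

\begin{defi}\label{DefWeak}
A non-negative measure $\rho$ on $(0,\infty)\times G$, finite on bounded time intervals, is a weak solution to \eqref{Problem} if there are non-negative Radon measures $\rho_+$ on $(0,\infty)\times(\partial_+G\cup\partial_0G)$ and $\rho_-$ on $(0,\infty)\times\partial_-G$ such that $\rho_-=K\rho_+$ and
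\begin{equation}\label{Green}
\langle\rho,\partial_t\phi+v\cdot\nabla_x\phi\rangle=-\langle f_0,\phi(0,\cdot)\rangle+\langle\rho_+,\phi\rangle-\langle\rho_-,\phi\rangle
\end{equation}
for all $\phi\in C_c^\infty([0,\infty)\times\bar G)$ vanishing on $(0,\infty)\times\partial_0G$.

It is regular if $\rho=f\,dtdxdv$ with $t\mapsto f(t,\cdot)\in L^1(G)$ weakly continuous in the sense of measures, and if $\rho_++\rho_-=\gamma f\,\lambda$ for a function $\gamma f$ that is $\lambda$-integrable on bounded time intervals.
\end{defi}

By \eqref{Green}, $\gamma f$ is the trace of $f$ in the sense of Green's formula, so regular solutions are those of \cite{BF}. We let $\rho_+$ charge $\partial_0G$ because a singular $f_0$ may send mass tangentially onto a concave part of the wall. This is not allowed in \cite{BF}, and Remark \ref{Tangent} shows that Theorem \ref{Main} also holds with that stricter definition.

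We recall the area formula \cite[Section 3.2]{Federer}. If $\Phi$ is a $C^1$ map from an $n$-dimensional $C^1$ submanifold of a Euclidean space to $\RR^n$, with Jacobian $J\Phi$, then $\int h\,J\Phi=\int_{\RR^n}\sum_{p\in\Phi^{-1}(y)}h(p)dy$ for all Borel $h\ge0$. In particular, the critical values of $\Phi$ form a null set.

We call $\pi(t,x,v)=(x-tv,v)$ the \emph{label} of $(t,x,v)$. It is constant during a free flight. For fixed $v$, the map $(t,x)\mapsto x-tv$ has Jacobian $|v\cdot n_x|$ on $(0,\infty)\times\pD$, whence
\begin{equation}\label{Area}
\int_\Gamma h\,d\lambda=\int_{\RR^{2n}}\ \sum_{t>0:\ y+tv\in\pD}h(t,y+tv,v)\,dydv.
\end{equation}
Consequently,
\begin{equation}\label{Null}
\text{a Borel set $B\subset\Gamma$ is $\lambda$-null if and only if $\pi(B)$ is Lebesgue-null.}
\end{equation}

\begin{prop}\label{Uniq}
For a given $f_0$, there is at most one regular solution.
\end{prop}

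\begin{proof}
Let $g$ be the difference of two regular solutions. Let $\mathcal N$ be the set of $(y,v)$ such that $v=0$, or $y\in\pD$, or the half-line $(y+tv)_{t>0}$ meets $\pD$ tangentially. It is closed, and it is null by \eqref{Null}. For $(y,v)\notin\mathcal N$, the half-line meets $\pD$ at finitely many times, which are alternately entrances into $D$ and exits from $D$. Set
\[
g^\sharp(t)=g(t,y+tv,v)\one_{\{y+tv\in D\}},\qquad\gamma^\sharp(t)=\gamma g(t,y+tv,v).
\]
Apply \eqref{Green} and \eqref{Area} to $\phi=a(t)b(x-tv,v)$, with $a\in C_c^\infty([0,\infty))$ and $b\in C_c^\infty(\RR^{2n}\setminus\mathcal N)$. Since $b$ is arbitrary, we get, for a.e.\ $(y,v)$,
\[
\int_0^\infty a'(t)g^\sharp(t)dt=\sum_{\text{exits }t}a(t)\gamma^\sharp(t)-\sum_{\text{entrances }t}a(t)\gamma^\sharp(t).
\]
By separability, the exceptional set can be chosen independent of $a$. Hence, for a.e.\ $T>0$,
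\[
g^\sharp(T)=\sum_{\text{entrances }t\le T}\gamma^\sharp(t)-\sum_{\text{exits }t\le T}\gamma^\sharp(t).
\]
As $g^\sharp$ vanishes between two passages through $D$ and after the last one, $\gamma^\sharp$ takes the same value at both ends of each passage (and is $0$ at the end of a passage starting at time $0$). The identity therefore remains true with $|g^\sharp|$ and $|\gamma^\sharp|$. Integrating it in $(y,v)$, we find, for a.e.\ $T$,
\[
\|g(T,\cdot)\|_{L^1}=\int_{(0,T]\times\partial_-G}|\gamma g|d\lambda-\int_{(0,T]\times\partial_+G}|\gamma g|d\lambda.
\]
The right-hand side is non-positive, because the Markov kernel $K$ does not increase total variation. So $g(T,\cdot)=0$ for a.e.\ $T$, and for all $T$ by weak continuity.
\end{proof}

\section{Probabilistic setting}\label{SecProba}

\subsection{Construction of the process}

The state $Z_t=(X_t,V_t)$ of a particle lives in $E=G\cup\partial_-G$. It has some initial law $m$, and we write $\PP_m$ and $\EE_m$, or $\PP_z$ and $\EE_z$ if $m=\delta_z$. The particle moves at constant velocity until it hits $\pD$. Its new state is then drawn according to $K$: a coin decides whether the reflection is diffuse, and if so a fresh state is drawn from $\nu_x$. A particle with zero velocity stays at rest. Let $T_0=0$, let $T_1<T_2<\cdots$ be the collision times, and let $\tau=\tau_1<\tau_2<\cdots$ be those with a diffuse reflection. Given what happened up to the coin toss at $\tau_k$, the particle starts afresh with law $\nu_{X_{\tau_k}}$.

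Let $\ell$ be the diameter of $D$, and let $N$ be geometric on $\{1,2,\dots\}$ with success probability $\alpha_0$. The speed is constant before $\tau$, each flight has length at most $\ell$, and each collision is diffuse with conditional probability at least $\alpha_0$. Thus, for $z=(x,v)\in E$ and $L>0$,
\begin{equation}\label{Geom}
w_L(z):=\PP_z(\tau>L)\le\PP(\|v\|<\ell N/L).
\end{equation}

\subsection{Non-explosion}

Since $D$ is bounded and $C^2$, there is $\epsilon_0>0$ such that the open ball $B(x+\epsilon_0n_x,\epsilon_0)$ lies in $D$ for all $x\in\pD$. Hence, for $(x,v)\in\partial_-G$,
\begin{equation}\label{Ball}
x+sv\in D\qquad\text{if }0<s<2\epsilon_0(v\cdot n_x)/\|v\|^2.
\end{equation}

\begin{lemma}\label{Count}
Set $U_m(I)=\EE_m[\#\{k:\tau_k\in I\}]$. There is $C$ such that $U_m(I)\le C(1+|I|)$ for all initial laws $m$ and all bounded intervals $I$. Moreover, $\EE_m[\#\{k:T_k\le T\}]<\infty$ for all $T$.
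\end{lemma}

\begin{proof}
By \eqref{Ball}, $\EE_{\nu_x}[e^{-\tau}]\le\theta:=\int\exp(-2\epsilon_0(v\cdot n_x)/\|v\|^2)d\nu_x<1$, and $\theta$ does not depend on $x$ since $M$ is radial. Restarting at the first diffuse reflection in $[t,t+1]$, we see that this interval contains more than $i$ of them with probability at most $e\theta^i$. So $U_m([t,t+1])\le e/(1-\theta)$, which gives the first claim. The second one follows, since $\alpha_0\sum_{k\ge1}\PP_m(T_k\le T)\le U_m([0,T])$.
\end{proof}

The process is thus defined for all times. It is Markov, because its future after time $t$ is built from $Z_t$ by the same rules and with new randomness. We write $mP_t$ for the law of $Z_t$ under $\PP_m$. Restarting at $\tau$, we have
\begin{equation}\label{Renewal}
mP_t=\EE_m\big[\one_{\{\tau\le t\}}\,\nu_{X_\tau}P_{t-\tau}\big]+\PP_m(\tau>t,\ Z_t\in\cdot\,).
\end{equation}

\subsection{Law of the process}

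\begin{prop}\label{Law}
Set $f_t=f_0P_t$. Then $dt\,f_t(dx,dv)$ is a weak solution to \eqref{Problem}, and it is regular if $f_0$ has a density. Moreover, $\mi P_t=\mi$ for all $t\ge0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\rho_+$ and $\rho_-$ be the sums over $k\ge1$ of the laws of $(T_k,Z_{T_k-})$ and of $(T_k,Z_{T_k})$, restricted to $\{T_k<\infty\}$. They are finite on bounded time intervals by Lemma \ref{Count}, and $\rho_-=K\rho_+$ by construction. We obtain \eqref{Green} by taking expectations in
\[
0=\phi(0,Z_0)+\int_0^\infty(\partial_t\phi+v\cdot\nabla_x\phi)(t,Z_t)dt+\sum_{k\ge1}\big[\phi(T_k,Z_{T_k})-\phi(T_k,Z_{T_k-})\big].
\]

\textbf{Step 2.} Suppose that $f_0$ has a density. We show by induction that each label $\Pi_k=\pi(T_k,Z_{T_k})$ has a density. This is true of $\Pi_0=Z_0$. If it is true of $\Pi_k=\pi(T_{k+1},Z_{T_{k+1}-})$, then by \eqref{Null} the law of $(T_{k+1},Z_{T_{k+1}-})$ is absolutely continuous with respect to $\lambda$. Both kinds of reflection preserve this property, so $\Pi_{k+1}$ has a density, by \eqref{Null} again.

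It follows that $\rho_\pm\ll\lambda$. In particular, a given $t$ is a.s.\ not a collision time, so that $t\mapsto f_t$ is weakly continuous. Finally, $(X_t-tV_t,V_t)$ is one of the $\Pi_k$. It thus has a density, and so does $Z_t$.

\textbf{Step 3.} Since $M$ is radial, both kinds of reflection at $x$ turn the incoming flux $M(v)(v\cdot n_x)_-dv$ into $M(v)(v\cdot n_x)_+dv$. By the divergence theorem, $dt\,\mi(dx,dv)$ is therefore a weak solution starting from $\mi$, with trace $M/|D|$. It is regular because $M$ has a first moment. Step 2 and Proposition \ref{Uniq} give $\mi P_t=\mi$.
\end{proof}

\section{Convergence without a rate}\label{SecUnif}

The aim of this section is the following statement.

\begin{prop}\label{Unif}
The function $\Delta(t)=\sup_{x\in\pD}\|\nu_xP_t-\mi\|_{TV}$ decreases to $0$ as $t\to\infty$.
\end{prop}

\subsection{Waiting for a diffuse reflection}

Let $R$, independent of $N$, have the law of the speed under $\nu_x$. As $M$ is radial, this law does not depend on $x$: for some constant $c_1$ and all Borel $h\ge0$,
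\begin{equation}\label{Speed}
\EE[h(R)]=c_1\int_{\RR^n}h(\|v\|)\|v\|M(v)dv.
\end{equation}
For a probability measure $m$ on $E$, we measure the amount of slow particles by
\[
F_m(L)=\EE\big[N\,m(\{\|v\|<\ell N/L\})\big].
\]

\begin{lemma}\label{Wait}
There is $C$ such that $\langle mP_t,w_L\rangle\le F_m(L)+CF_{\mi}(L)$ for all $m$, all $t\ge0$ and all $L\ge1$.
\end{lemma}

\begin{proof}
The left-hand side is the probability that no $\tau_k$ lies in $(t,t+L]$. On this event, either $\tau_1>L$, which has probability at most $F_m(L)$ by \eqref{Geom}, or $\tau_k\le t$ and $\tau_{k+1}>t+L$ for some $k$. By \eqref{Geom} again, the conditional law of $\tau_{k+1}-\tau_k$ given $\tau_k$ is stochastically dominated by that of $\xi=\ell N/R$. The second case thus has probability at most
\[
\int_{[0,t]}\PP(\xi>t+L-s)\,U_m(ds)=\EE\big[U_m((t+L-\xi,t])\big]\le C\,\EE[\xi\one_{\{\xi>L\}}],
\]
by Lemma \ref{Count} and since $L\ge1$. The factor $1/R$ in $\xi$ cancels the factor $\|v\|$ in \eqref{Speed}, so that $\EE[\xi\one_{\{\xi>L\}}]=c_1\ell F_{\mi}(L)$.
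\end{proof}

\subsection{A minorization}

Following \cite{Evans}, we write $x\leftrightarrow y$, for $x,y\in\pD$, if the open segment between $x$ and $y$ lies in $D$, $(y-x)\cdot n_x>0$ and $(x-y)\cdot n_y>0$.

Fix $x\in\pD$. On $(0,\infty)\times\pD$, the map $(s,y)\mapsto v=(y-x)/s$ has Jacobian $s^{-n-1}|(y-x)\cdot n_y|$. An inward velocity $v$ which is not a critical value has exactly one preimage $(s,y)$ with $x\leftrightarrow y$, namely the time and place of its first collision. By the area formula, $(T_1,X_{T_1})$ has under $\PP_{\nu_x}$ the density
\begin{equation}\label{Flight}
c_0M\Big(\frac{y-x}{s}\Big)\frac{|(y-x)\cdot n_x|\,|(y-x)\cdot n_y|}{s^{n+2}}\one_{\{x\leftrightarrow y\}}.
\end{equation}

\begin{lemma}\label{Chain}
The set $\{(x,y):x\leftrightarrow y\}$ is open in $(\pD)^2$. Any $x,y\in\pD$ are joined by a chain $x=x_0\leftrightarrow x_1\leftrightarrow\dots\leftrightarrow x_j=y$ with $j\ge1$ links.
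\end{lemma}

\begin{proof}
Let $x\leftrightarrow y$. For $(x',y')$ near $(x,y)$, the two scalar products stay bounded away from $0$. By \eqref{Ball}, two end pieces of fixed length of the open segment between $x'$ and $y'$ lie in $D$. The remaining piece is close to a compact part of the open segment between $x$ and $y$, so it lies in $D$ too. This proves openness.

Since \eqref{Flight} is a probability density, each $x$ satisfies $x\leftrightarrow y$ for some $y$. Being joined by a chain is thus an equivalence relation with open classes. As $\pD$ is compact, there are finitely many classes, and they are closed. To a class $\mathcal C$, attach the set
\[
D_{\mathcal C}=\{p\in D:\operatorname{dist}(p,\mathcal C)=\operatorname{dist}(p,\pD)\}.
\]
These sets cover $D$ and are closed in $D$. None is empty, since $x+\epsilon_0n_x\in D_{\mathcal C}$ for $x\in\mathcal C$. They are also disjoint. Indeed, if $x\ne y$ are both nearest to $p$ in $\pD$, they lie on the boundary of an open ball centered at $p$ and contained in $D$, with $n_x$ and $n_y$ pointing to $p$, whence $x\leftrightarrow y$. As $D$ is connected, there is only one class.
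\end{proof}

\begin{prop}\label{Minor}
For each $L\ge1$, there are $T>0$, $c\in(0,1]$ and a probability measure $\chi$ on $E$ such that $\delta_zP_T\ge c(1-w_L(z))\chi$ for all $z\in E$.
\end{prop}

\begin{proof}
On the open set $\{(s,x,y):x\leftrightarrow y,\ \|y-x\|<\delta_1s\}$, let $k_1(s,x,y)$ be $\alpha_0$ times the expression \eqref{Flight}, with $\bar M$ in place of $M$. Set $k_1=0$ on the rest of $\RR\times(\pD)^2$, and
\[
k_{j+1}(s,x,y)=\int_{\RR}\int_{\pD}k_j(s',x,y')\,k_1(s-s',y',y)\,dy'ds'.
\]
In \eqref{Renewal}, keep only the event that the first collision is diffuse. This gives the case $j=1$ of
\begin{equation}\label{Iter}
\nu_xP_t\ge\int_0^t\int_{\pD}k_j(s,x,y)\,\nu_yP_{t-s}\,dyds,
\end{equation}
and the general case follows by iteration.

The function $k_1$ is lower semi-continuous, and so is each $k_j$, by Fatou's lemma. Let $O_j$ be the set of pairs joined by a chain with $j$ links. Then $k_j(s,x,y)>0$ if $(x,y)\in O_j$ and $s>j\ell/\delta_1$. This is clear for $j=1$, and it propagates because a lower semi-continuous integrand which is positive at one point is positive on an open set.

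By Lemma \ref{Chain}, the sets $O_j$ form an open cover of $(\pD)^2$, so that $O_1,\dots,O_J$ suffice for some $J$. Set $s_0=J\ell/\delta_1+1$ and $T=s_0+L+1$. On the compact set $[s_0,T]\times(\pD)^2$, the function $J^{-1}(k_1+\dots+k_J)$ is positive and lower semi-continuous, hence at least some $c'>0$. Average \eqref{Iter} over $j\le J$ and keep only $s\in[t-1,t]$. For all $x\in\pD$ and $t\in[T-L,T]$, we get
\[
\nu_xP_t\ge c'\int_0^1\int_{\pD}\nu_yP_u\,dydu=:c\chi.
\]
It remains to use \eqref{Renewal} with $m=\delta_z$ and $t=T$, on the event $\{\tau\le L\}$.
\end{proof}

\subsection{Proof of Proposition \ref{Unif}}

The function $\Delta$ is non-increasing, since $P_t$ fixes $\mi$ and does not increase total variation. By Lemma \ref{Wait} and \eqref{Geom}, for $L\ge1$, both $\langle\nu_xP_t,w_L\rangle$ and $\langle\mi,w_L\rangle$ are at most
\[
\epsilon(L):=\EE[N\one_{\{R<\ell N/L\}}]+(C+1)F_{\mi}(L).
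\]
This bound depends on neither $x$ nor $t$, and it tends to $0$ as $L\to\infty$ by dominated convergence.

Fix $L$ and take $T$, $c$, $\chi$ from Proposition \ref{Minor}. The positive and negative parts $g_\pm$ of $g=\nu_xP_t-\mi$ have the same mass $a=\|g\|_{TV}$, and they satisfy $g_+\le\nu_xP_t$ and $g_-\le\mi$. Hence $g_\pm P_T\ge c(a-\epsilon(L))\chi$. Subtracting this common part, we write $gP_T$ as the difference of two non-negative measures of mass $(1-c)a+c\epsilon(L)$. Therefore
\[
\Delta(t+T)\le(1-c)\Delta(t)+c\epsilon(L).
\]
Letting $t\to\infty$ gives $\lim\Delta\le\epsilon(L)$, and $L$ is arbitrary.\qed

\section{Proof of Theorem \ref{Main}}\label{SecRate}

Let $f_t=f_0P_t$. In view of Propositions \ref{Uniq} and \ref{Law}, only the rate is left to prove. Fix $A\ge2$ such that $r(2s)\le Ar(s)$ for all $s$, and set $\beta=\log_2A$. Then $r(qs)\le Aq^\beta r(s)$ for all $q\ge1$.

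\medskip
\textbf{Step 1.} We first bound the waiting probabilities. With $s=L/(\ell N)$, we have $r(L)\le A((1+\ell)N)^\beta r(s)$. So \eqref{Tail} gives
\[
r(L)\big(F_{f_0}(L)+F_{\mi}(L)\big)\le C\,\EE[N^{1+\beta}]<\infty.
\]
By Lemma \ref{Wait}, there is $C_1$ such that
\begin{equation}\label{Slow}
r(L)\,\langle f_t+\mi,w_L\rangle\le C_1\qquad\text{for all }t\ge0,\ L\ge1.
\end{equation}

\textbf{Step 2.} We now derive \eqref{Key}. On the event $\{\tau\le t/2\}$, we have $\|\nu_{X_\tau}P_{t-\tau}-\mi\|_{TV}\le\Delta(t/2)$. By \eqref{Renewal},
\[
\|\delta_zP_t-\mi\|_{TV}\le\Delta(t/2)+w_{t/2}(z)\qquad\text{for all }z\in E.
\]
Since $\mi$ is invariant and $f_t-\mi$ has total mass $0$,
\[
f_{2t}-\mi=\int_E(\delta_zP_t-\mi)\,(f_t-\mi)(dz).
\]
The measure $|f_t-\mi|$ has mass $2\|f_t-\mi\|_{TV}$ and is bounded by $f_t+\mi$, so that
\[
\|f_{2t}-\mi\|_{TV}\le2\Delta(t/2)\,\|f_t-\mi\|_{TV}+\langle f_t+\mi,w_{t/2}\rangle.
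\]

\textbf{Step 3.} Set $H(t)=r(t)\|f_t-\mi\|_{TV}$. By Proposition \ref{Unif}, there is $t_0\ge2$ with $2A\Delta(t_0/2)\le1/2$. Multiply the last inequality by $r(2t)\le Ar(t)\le A^2r(t/2)$ and use \eqref{Slow}:
\[
H(2t)\le\tfrac12H(t)+A^2C_1\qquad\text{for all }t\ge t_0.
\]
On $[0,2t_0]$, we have $H\le r(2t_0)$. By induction on $j$, we conclude that $H\le\kappa:=\max\{r(2t_0),2A^2C_1\}$ on $[0,2^jt_0]$ for all $j\ge1$.\qed

\begin{rmk}\label{Tangent}
In \cite{BF}, the measure $\rho_+$ must be carried by $(0,\infty)\times\partial_+G$. Our solution satisfies this if $f_0$ has a density or if $D$ is convex, since there is then a.s.\ no tangential collision. In the remaining case, it suffices to change the rule at such collisions.

Let $D$ be non-convex. There is an extreme point $x$ of the convex hull of $\bar D$ for which $O=\{p\in D:(x,p]\subset D\}$ is not all of $D$. Otherwise, $D$ would contain every convex combination of a point $p\in D$ and of extreme points that gives positive weight to $p$, and would be convex. We have $x\in\pD$ and $(p-x)\cdot n_x>0$ for all $p\in D$, so $O$ is non-empty and open by \eqref{Ball}. As $D$ is connected, $O$ has a boundary point $p\in D\setminus O$. The segment $(x,p]$ lies in $\bar D$ and meets $\pD$ for the first time at some $y\ne p$, necessarily tangentially. With $u=(x-y)/\|x-y\|$, the flight from $(y,u)\in\partial_0G$ thus ends at $(x,u)\in\partial_+G$.

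Now move any particle that hits the wall tangentially, with speed $s$, to the state $(y,su)$, which we add to $E$. Test functions vanish at both ends of this jump, so \eqref{Green} holds with $\rho_\pm$ counting only the non-tangential collisions. Each tangential collision is followed by a non-tangential one. Hence Lemma \ref{Count} still holds, and so does \eqref{Geom} with $2\ell$ in place of $\ell$. Nothing else in the proof depends on the rule.
\end{rmk}

\end{document}
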